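\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[The Failure of Boundary Regularity]
{The Failure of Boundary Regularity\\ for Embedded Minimal Hypersurfaces\\ in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$, we construct complete, properly embedded minimal hypersurfaces in $\mathbb H^{n+1}$ which have closed, embedded, analytic asymptotic boundaries and are not regular at infinity. Hence the regularity theorem of Hardt and Lin, and the analyticity conjectured by Lin and proved for graphs by Han and Jiang, fail for general embedded minimal hypersurfaces. We also prove that, in every dimension, they hold exactly for the hypersurfaces of finite Morse index.
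\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

A minimal hypersurface in the hyperbolic space is analytic at each of its points. A basic question is whether it also inherits the regularity of its boundary at infinity. We use the half-space model $\mathbb H^{n+1}=\{(x,t):x\in\mathbb R^n,\ t>0\}$. Let $\Sigma$ be a minimal hypersurface whose asymptotic boundary is a closed embedded hypersurface $\Gamma\subset\mathbb R^n$. We call $\Sigma$ {\it regular at} $P\in\Gamma$ if, near $P$, the set $\Sigma\cup\Gamma$ is a finite union of $C^1$-hypersurfaces with boundary $\Gamma$. We call it {\it regular at infinity} if this holds at every $P$.

Anderson \cite{A} constructed area-minimizing hypersurfaces with a prescribed $\Gamma$. Hardt and Lin \cite{HL} proved that they are regular at infinity if $\Gamma$ is $C^{1,\alpha}$. Lin \cite{Lin} and Tonegawa \cite{T} obtained the higher regularity, and Lin conjectured that minimal graphs are analytic up to an analytic boundary. Han and Jiang \cite{HJ} proved this conjecture, with the logarithms that are unavoidable for $n$ odd. Jiang and Xie \cite{JX1}, \cite{JX2} recently extended these results to area-minimizing currents of multiplicity one in higher codimensions.

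All these results concern minimizers or graphs. For other minimal hypersurfaces, regularity at infinity is usually a hypothesis, as in the characterization of catenoids by Levitt and Rosenberg \cite{LR}. In this paper, we prove that it does not follow from embeddedness, even if $\Gamma$ is analytic.

\begin{theorem}\label{thrm-Main}
Let $n\ge4$ and $0\le j\le n-4$. Then there exists a connected, complete, properly embedded minimal hypersurface $\Sigma\subset\mathbb H^{n+1}$ of finite topological type such that

$\operatorname{(1)}$ the asymptotic boundary of $\Sigma$ is the disjoint union of a round sphere $\Gamma_0$ and a closed embedded analytic hypersurface $\Gamma_1$;

$\operatorname{(2)}$ the points at which $\Sigma$ is not regular form a $j$-dimensional great sphere $S\subset\Gamma_0$.
\end{theorem}

Along $\Gamma_0\setminus S$, the hypersurface has two sheets. They are joined by a catenoidal neck, whose Euclidean width is comparable to $t^{n+1}$ and which runs into $S$.

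The singularity is visible in the boundary expansions. A sheet which is a graph over a half ball in a vertical hyperplane is given by a solution $u=u(y',t)$ of
\begin{equation}\label{eq-Graph}
\Delta u-\frac{u_iu_j}{1+|Du|^2}u_{ij}-\frac{nu_t}{t}=0,\qquad u(y',0)=\varphi(y').
\end{equation}
Its expansion in powers of $t$ and $\log t$ is determined by $\varphi$ and by the coefficient $c_{n+1}(y')$ of $t^{n+1}$, the first nonlocal coefficient. Suppose $\varphi$ is analytic. We will use the following two results.
\begin{itemize}
\item[(HJ)] For any solution of \eqref{eq-Graph} which is continuous up to $t=0$, the function $c_{n+1}$ is analytic, and the expansion converges to $u$ near $t=0$ \cite{HJ}.
\item[(K)] For any analytic function $c_{n+1}$, the corresponding series converges near $t=0$ to a solution of \eqref{eq-Graph}. This is due to Kichenassamy \cite{K}; see \cite[Section 1]{HJ} for this formulation.
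\end{itemize}

\begin{theorem}\label{thrm-Expansion}
The hypersurface $\Sigma$ in Theorem \ref{thrm-Main} can be chosen such that, for each $P\in S$,

$\operatorname{(1)}$ the first nonlocal coefficients of the two sheets are analytic on $\Gamma_0\setminus S$, and neither extends analytically across $P$;

$\operatorname{(2)}$ the hyperbolic second fundamental form has length comparable to $t^{-n}$ along a curve ending at $P$, and $\Sigma$ has infinite Morse index.
\end{theorem}

The index is the only obstruction. The next result needs no assumption on the area or the multiplicity.

\begin{theorem}\label{thrm-Index}
Let $n\ge2$ and let $\Sigma\subset\mathbb H^{n+1}$ be a properly embedded minimal hypersurface whose asymptotic boundary $\Gamma$ is a closed embedded $C^2$-hypersurface in $\mathbb R^n$. Then $\Sigma$ is regular at infinity if and only if it has finite Morse index. In this case, if $\Gamma$ is analytic, each sheet is the sum of its boundary expansion near $\Gamma$.
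\end{theorem}

Theorem \ref{thrm-Index} is a short consequence of the sheeting theorem of Schoen and Simon \cite{SS} and a volume doubling estimate in \cite{JX2}. Most of the paper is devoted to Theorem \ref{thrm-Main}. We do not decide whether irregular examples exist for $n=2,3$, or with $\Gamma$ connected.

We now describe the construction. We take two nearby rotational catenoids in $\mathbb H^{n+1}$ which share one boundary sphere $\Gamma_0$. We join them along a submanifold running from one end to the other, by a neck whose cross sections are small Euclidean catenoids. At the other end, the neck is modeled on the vertical cylinder over a Euclidean catenoid, which is exactly minimal in $\mathbb H^{n+1}$. Doublings with necks at isolated points go back to Kapouleas and Yang \cite{KY}; see also \cite{KZ}.

The main difficulty is that the cross section is unstable, so that the linearized equation is oscillatory along the neck. This resonance is familiar from concentration along closed curves, where it is avoided by excluding some values of the width; see \cite{MM}, \cite{MP} and \cite{DKW}. Here the width passes through all small values. We solve the equation among functions which are holomorphic in a sector with respect to a rescaled length along the neck. In this class, the oscillatory equation has a right inverse without any loss. The price is one boundary value, which we absorb in $\Gamma_1$. We borrow the complex dilations from Aguilar and Combes \cite{AC}, the use of a parameter to prove analyticity from Angenent \cite{An}, and the choice of integration paths from the classical theory of irregular singular points \cite{W}.

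The paper is organized as follows. In Section \ref{sec-Approx}, we construct approximate solutions. In Section \ref{sec-Linear}, we invert a modification of the linearized operator. In Section \ref{sec-Analytic}, we remove the modification by using the analyticity along the neck. We prove Theorems \ref{thrm-Main} and \ref{thrm-Expansion} in Section \ref{sec-Sing}, and Theorem \ref{thrm-Index} in Section \ref{sec-Index}.

\section{The Approximate Solutions}\label{sec-Approx}

In Sections \ref{sec-Approx}--\ref{sec-Sing}, we fix $n\ge4$ and set $k=n-1-j$, so that $3\le k\le n-1$. We write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$. The construction has a small parameter $\eps>0$. The constants $c,C$ and those implicit in $\lesssim$ and $\approx$ are independent of $\eps$, and $o(1)$ refers to $\eps\to0$.

Geometric quantities are Euclidean unless stated otherwise. Let $F=(x,t)$ be an immersion with a unit normal $\nu=(\nu_x,\nu_t)$. It is minimal in $\mathbb H^{n+1}$ if and only if
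$$\cH(F):=g^{il}F_{il}\cdot\nu+\frac{n\nu_t}{t}=0.$$
The derivative of $\cH$ at any $F$ in the direction $u\nu$ is
\begin{equation}\label{eq-Jacobi}
\Delta u-\frac nt\nabla t\cdot\nabla u+\Big(|A|^2-\frac{n\nu_t^2}{t^2}\Big)u.
\end{equation}

We start with the hypersurface to be doubled.

\begin{lemma}\label{lemma-Base}
There exist analytic functions $R,T,\phi$ on an interval $[0,\ell]$ with the following properties. The curve $(R,T)$ is embedded and has unit speed, $R>0$, $T>0$ in $(0,\ell)$, and $T=R'=0$ at $0$ and $\ell$. The hypersurface
$$M=\{(R(s)p,T(s)):0<s<\ell,\ p\in\mathbb S^{n-1}\}$$
is minimal in $\mathbb H^{n+1}$. If $L_M$ is the operator \eqref{eq-Jacobi} of $M$, then
$$L_M\phi=0,\qquad \phi>0\ \text{in }(0,\ell],\qquad \phi=c_0s^{n+1}(1+O(s^2)),\qquad \phi'(\ell)=0,$$
with $c_0>0$.
\end{lemma}

\begin{proof}
For small $\beta>0$, write $(R,T)=e^{\beta r}(\cos\beta\vartheta,\sin\beta\vartheta)$. The hyperbolic area of a rotational hypersurface is a multiple of the length of its profile in the metric $\Upsilon^{-2}(dr^2+d\vartheta^2)$, where
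$$\Upsilon(\vartheta)=\frac{\sin^n\beta\vartheta}{\cos^{n-1}\beta\vartheta}\cdot\frac{\cos^{n-1}\beta}{\sin^n\beta}.$$
This function is analytic up to $\beta=0$, where it equals $\vartheta^n$. A geodesic, with a parameter $l$, is given by
$$\dot r=\Upsilon(\vartheta),\qquad \ddot\vartheta=-\Upsilon\Upsilon'(\vartheta),\qquad r(0)=\vartheta(0)=0,\quad\dot\vartheta(0)=1.$$
The function $\vartheta$ rises to $1$ and then returns to $0$, and $\dot r>0$ in between. This gives $R$ and $T$.

Differentiating in $\beta$ gives a solution of $L_M\phi=0$, namely
$$\phi=e^{\beta r}\big[\dot r\,\partial_\beta(\beta\vartheta)-\dot\vartheta\,\partial_\beta(\beta r)\big].$$
The quotient $\phi/l^{n+1}$ is analytic in $(\beta,l)$. For $\beta=0$, we have $\phi=\dot r\vartheta-r\dot\vartheta$ and $\dot\phi=n\vartheta^n\dot\vartheta+nr\vartheta^{2n-1}$. The second formula shows that $\phi/l^{n+1}>0$ while $\dot\vartheta\ge0$, including at $l=0$. The first shows that $\phi>0$ on the rest of the closed interval. This persists for small $\beta$, and we fix such a $\beta$.

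Finally,
\begin{equation}\label{eq-LM}
L_M=\partial_s^2+\Big((n-1)\frac{R'}R-n\frac{T'}T\Big)\partial_s+R^{-2}\Delta_{\mathbb S^{n-1}}+V(s),
\end{equation}
with $V$ analytic on $[0,\ell]$. Since $T'/T$ has a pole at $\ell$ and equals $s^{-1}+O(s)$ at $0$, the equation gives $\phi'(\ell)=0$ and excludes a term $s^{n+2}$.
\end{proof}

Set $\vv=(1+v^2)^{1/2}$. The catenoid in $\mathbb R^{k+1}$ is
$$\cC=\{(\vv\omega,Z(v)):v\in\mathbb R,\ \omega\in\mathbb S^{k-1}\},\qquad
Z(v)=\int_0^v\Big(\sum_{i=1}^{k-1}\vv^{2i}\Big)^{-1/2}dv.$$
The function $Z$ is holomorphic in a region $|\operatorname{Im}v|<c(1+|\operatorname{Re}v|)$. Since $k\ge3$, we have $Z=\pm Z_\infty+O(|v|^{-1})$ there as $\operatorname{Re}v\to\pm\infty$.

Let $r$ be the signed arclength of the profile of $\cC$, and set $J=\vv^{k-1}$. On functions of $v$, the Jacobi operator of $\cC$ is
$$L_\cC=J^{-1}\partial_rJ\partial_r+k(k-1)\vv^{-2k}.$$
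The Jacobi field generated by dilations equals $1$ at $v=0$ and tends to $-Z_\infty$ at both ends, so it has a bounded nodal interval. Since the potential decays, there exist $\mu>0$ and a positive even function $\psi$ with
$$L_\cC\psi=\mu^2\psi,\qquad\int\psi^2J\,dr=1.$$
This equation has rational coefficients in $v$ and an irregular singular point of rank one at infinity. By the standard asymptotics \cite{W}, $\psi$ is holomorphic and $O(e^{-c|v|})$ in a region as above, and $\partial_r\log\psi\to\mp\mu$ as $r\to\pm\infty$.

Now let
$$N=\{(\omega,\eta,q)\in\mathbb S^{k-1}\times\mathbb R\times\mathbb R^{n-k}:\eta^2+|q|^2=1\}=\mathbb S^{k-1}\times\mathbb S^{n-k}.$$
On $(0,\ell]\times N$, we set
$$a=\eps\phi(s),\qquad b=\frac aR,\qquad v=\frac\eta b,\qquad m=\sqrt{\eta^2+b^2}=b\vv,$$
and define the approximate solution by
\begin{equation}\label{eq-F}
F=\big((R+zT')p,\ T-zR'\big),\qquad p=\frac{(m\omega,q)}{\sqrt{1+b^2}},\quad z=aZ(v).
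\end{equation}
Thus $(s,p,z)$ are the Fermi coordinates of $F$ about $M$. We write $\nu$ for the unit normal of $F$, $L$ for its operator \eqref{eq-Jacobi}, and $E=\cH(F)$.

We call a map $(x,t)$ {\it vertical} if $t=0$ and $\partial_sx=0$ at $s=\ell$. The map $F$ is vertical by Lemma \ref{lemma-Base}. The normal of a vertical immersion is also a vertical map. Indeed, $\nu_t=0$ at $s=\ell$, and $\partial_s\nu_x$ is orthogonal there to $\nu_x$ and to the derivatives of $x$ along $N$.

We next introduce the norms. Set
$$d=s(\ell-s),\qquad \lambda=\min\{m,s\},\qquad\rho=\min\{\lambda,d\}.$$
Note that $t\approx d$ on $F$ and $a\lesssim\lambda$. Near a point $P$, we use the coordinates $y$ consisting of $s-s(P)$, normal coordinates on $\mathbb S^{k-1}$ multiplied by $m(P)$, and normal coordinates on $\mathbb S^{n-k}$. We call $\{|y|<c\lambda(P)\}$ the {\it chart} of $P$. Since $(\eta/m)^2+Z'(v)^2\approx1$, the metric induced by $F$ is uniformly equivalent to $|dy|^2$ in each chart.

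For a positive weight $w$, define
\begin{align*}
\|f\|_{\cY_w}&=\sup_P\,w(P)^{-1}\|f(\rho(P)\,\cdot)\|_{C^{1/2}(\{|y|<c\})},\\
\|u\|_{\cX_w}&=\|u\|_{\cY_w}+\|Du\|_{\cY_{w/\lambda}}+\|D^2u\|_{\cY_{w/\lambda^2}}+\|d^{-1}\partial_su\|_{\cY_{w/\lambda^2}}.
\end{align*}
All functions in these spaces are taken $O(k)\times O(n-k)$-invariant, so they depend only on $(s,\eta)$. They may be complex valued. Let $\cX^0_w$ be the subspace of $\cX_w$ of functions vanishing at $s=\ell$.

The length along the neck, in units of its width, is
$$\sigma=\int_s^\ell\frac{ds}{a}\in(0,\infty).$$
The function $a\sigma$ does not depend on $\eps$. It is holomorphic in the union of the discs $|s-s_0|<cs_0$, $0<s_0\le\ell$, where $|a\sigma|\approx|d|$, and $a\sigma=s/n+O(s^3)$. Let $\Phi_\zeta$ be the flow of $-a\sigma\,\partial_s$, so that
$$\sigma(\Phi_\zeta(s))=e^\zeta\sigma(s).$$
Set $Q_\theta=\{\zeta\in\mathbb C:|\operatorname{Re}\zeta|,|\operatorname{Im}\zeta|<\theta\}$. For small $\theta_0$, the flow is holomorphic for $\zeta\in Q_{\theta_0}$ and $s$ in smaller discs, with
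\begin{equation}\label{eq-Flow}
|\Phi_\zeta(s)-s|\lesssim|\zeta||d|,\qquad \Phi_\zeta(s)=e^{-\zeta/n}s+O(s^3).
\end{equation}
For a function or a map $u$, we write $u_\zeta(s,\cdot)=u(\Phi_\zeta(s),\cdot)$. We stress that the point of $N$, and hence $\eta$ rather than $v$, is kept fixed. For an operator $K$, we define $K_\zeta$ for real $\zeta$ by $K_\zeta u_\zeta=(Ku)_\zeta$. For real $\zeta\in Q_{\theta_0}$, the map $u\mapsto u_\zeta$ is uniformly bounded on all spaces used below.

Each of the sets $\{\pm\eta>0\}$ is identified with $M\setminus\{x'=0\}$ by the map
$$F^0=\big(R\,(|\eta|\omega,q),\ T\big).$$
In this way $L_M$ acts on functions on $\{\eta\ne0\}$.

\begin{lemma}\label{lemma-Estimates}
There exist $\theta_0,\Lambda_1>0$ such that the following objects extend holomorphically to $\zeta\in Q_{\theta_0}$, with bounds independent of $\zeta$ and of small $\eps$:

$\operatorname{(1)}$ $L_\zeta:\cX_w\to\cY_{w/\lambda^2}$;

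$\operatorname{(2)}$ $(L-L_M)_\zeta:\cX_w\to\cY_{wa/\lambda^3}$, in the region $|v|\ge\Lambda_1$;

$\operatorname{(3)}$ $E_\zeta\in\cY_{a^2/\lambda^3}$;

$\operatorname{(4)}$ $\mathcal Q_\zeta(u)=\cH(F_\zeta+u\nu_\zeta)-E_\zeta-L_\zeta u$, as a holomorphic map from a fixed small ball in $\cX_a$ to $\cY_{a^2/\lambda^3}$. It satisfies $\|\mathcal Q_\zeta(u)\|\lesssim\|u\|^2$.
\end{lemma}

\begin{proof}
We work in the chart of a point $P$, with $\lambda=\lambda(P)$. For a map $G=(x,t)$, set
$$\cJ G=\big(DG,\ \lambda D^2G,\ \lambda d^{-1}\partial_sx,\ d^{-1}t\big).$$
This is linear in $G$. The last component of the normal is $\pm\det(Dx)/\sqrt{\det g}$, and $\det(Dx)$ is linear in $\partial_sx$. Hence
$$\lambda\cH(G)=\mathfrak h(\cJ G),$$
where $\mathfrak h$ is a fixed function, holomorphic near any compact set of real jets on which $\det g>0$ and $t/d>0$.

Let $y$ and $\zeta$ be complex, with $|y|/\lambda$ and $|\zeta|$ small. By \eqref{eq-Flow}, $a_\zeta$, $b_\zeta$ and $m_\zeta$ differ from $a(P)$, $b(P)$ and $m(P)$ by factors close to $1$, and $v_\zeta$ stays in the region where $Z$ is holomorphic. By \eqref{eq-F}, $DF_\zeta$ and $t_\zeta/d$ are holomorphic and bounded. The Cauchy estimates then bound $\cJ F_\zeta$. For the entry $\lambda\partial_sx/d$, we use that either $|d|\gtrsim\lambda$, or the chart contains points of $s=\ell$, where $\partial_sx$ vanishes. After shrinking the charts and $\theta_0$, $\cJ F_\zeta$ is as close as we wish to the real jet $\cJ F(P)$, which ranges in a compact set as above.

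The normal $\nu_\zeta$ is holomorphic, bounded and vertical. Therefore the H\"older norm of $\cJ(u\nu_\zeta)$ at the scale $\rho$ is at most $C(w/\lambda)\|u\|_{\cX_w}$. Taylor's formula for $\mathfrak h$ gives (1) and (4).

For $|v|\ge\Lambda_1$, the ratio $a/\lambda$ is small. If $\mathbf n$ is the normal of $M$, then \eqref{eq-F} gives
$$F_\zeta=F^0_\zeta\pm Z_\infty(a\mathbf n)_\zeta+O(a^2/m)$$
in the complex chart, and every term is vertical. So $\cJ F_\zeta-\cJ F^0_\zeta$ and the difference of the two normals are $O(a/\lambda)$, which gives (2). The identities $\cH(F^0)=0$ and $L_Ma=0$ persist for complex $\zeta$ by continuation. Taylor's formula at $F^0_\zeta$ then gives $\lambda E_\zeta=O(a^2/\lambda^2)$. For $|v|\le\Lambda_1$, the same bound is trivial since $\lambda\approx a$. This proves (3).
\end{proof}

In the neck, the model operator is
$$\cP=\cD+L_\cC,\qquad\cD=\partial_\sigma^2-\frac n\sigma\partial_\sigma.$$

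\begin{lemma}\label{lemma-Neck}
Fix $\Lambda\ge1$ and use the variables $(\sigma,v)$ in $\{|v|\le\Lambda\}$. Then $aL(aU)-\cP U$ is a linear combination of $U$, $DU$, $D^2U$ and $\sigma^{-1}\partial_\sigma U$. Its coefficients and the function $aE$ are $O_\Lambda(\eps)$, together with their first derivatives.
\end{lemma}

\begin{proof}
With $\hat q=q/|q|$, we have in $\mathbb R^k\times\mathbb R^{n-k}\times\mathbb R$
$$F=(0,R\hat q,T)+a\big[\vv(\omega,0,0)+Z(v)(0,T'\hat q,-R')\big]+O_\Lambda(a^2).$$
For fixed $v$, all terms are holomorphic in the discs $|s-s_0|<cs_0$. Each derivative $\partial_\sigma=-a\partial_s$ thus gains a factor $a/s=O(\eps)$. Hence, after a rigid motion and a dilation by $a^{-1}$, the map $F$ differs on unit balls from the standard parametrization of $\cC\times\mathbb R^{n-k}$ by $O_\Lambda(\eps)$, with any number of derivatives. This takes care of $\Delta$, $|A|^2$ and the Euclidean mean curvature.

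Next, $\partial_sx=O(d)$, so $a\nu_t/t=O(\eps)$. The quotient $t/(a\sigma)$ is holomorphic and comparable to $1$, and $\partial_vt=-aZ'R'$. Hence
$$\partial_\sigma\log t=\sigma^{-1}+O(\eps),\qquad\partial_v\log t=O(\eps).$$
Finally, $\partial_\sigma\log a$ and the coefficient $g^{\sigma v}$ of the dilated metric are $O_\Lambda(\eps)$ and vanish at $\sigma=0$. They remain $O_\Lambda(\eps)$ after division by $\sigma$. The result follows from \eqref{eq-Jacobi}.
\end{proof}

Our main spaces are
$$X=\cX^0_W,\qquad Y=\cY_{W/\lambda^2},\qquad W=a\vv^{-3/4}.$$
Since $a/m\approx\vv^{-1}$, $a\lesssim\vv^{-1}$ and $a^{1/4}\lesssim\eps^{1/4}s$, we have
\begin{equation}\label{eq-Weights}
\frac{a^2}{\lambda^3}\lesssim\big(\vv^{-1/4}+\eps^{1/4}\big)\frac W{\lambda^2}.
\end{equation}
So $\cY_{a^2/\lambda^3}\subset Y$. We use Lemma \ref{lemma-Estimates}(3) for $|v|\ge\Lambda$ and Lemma \ref{lemma-Neck} for $|v|\le\Lambda$, and let $\eps\to0$ and then $\Lambda\to\infty$. This gives
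\begin{equation}\label{eq-Error}
\|E\|_Y=o(1).
\end{equation}

\section{The Modified Linearized Equation}\label{sec-Linear}

In this section, we add two terms to $L$ and prove that the resulting operator is uniformly invertible. The first term removes the oscillation along the neck. The second makes the maximum principle available for the weight $W$.

For functions of $(\sigma,v)\in(0,\infty)\times\mathbb R$, we define $\cX_w,\cX^0_w,\cY_w$ as before, with $\lambda=\vv$, $d=\sigma$ and $\rho=\min\{\lambda,d\}$. Here $\partial_\sigma$ replaces $\partial_s$, and $\sigma=0$ replaces $s=\ell$. Set
$$X_\delta=\cX^0_{\vv^{-\delta}},\qquad Y_\delta=\cY_{\vv^{-\delta-2}}.$$
For functions of $\sigma$ alone, we take $\lambda=1$ and set $B^0=\cY_1$ and $B^2=\cX_1$. Let
$$\Pi U(\sigma)=\int U\psi J\,dr,\qquad\kappa=\mu^2+1,\qquad\cP^\sharp U=\cP U-\kappa\psi\,\Pi U.$$

We first record a local estimate. The barrier is the one used in \cite[Section 2]{HJ}.

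\begin{lemma}\label{lemma-Local}
Let $\mathcal L$ be $L$ or $\cP$, possibly plus a potential bounded in $\cY_{\lambda^{-2}}$. Let $u$ be $C^2$ where $d>0$, and continuous with the value zero at $\sigma=0$. Then, in half of any chart, the $\cX_1$-norm of $u$ is bounded by a multiple of $\sup|u|+\|\mathcal Lu\|_{\cY_{\lambda^{-2}}}$, both taken in the whole chart.
\end{lemma}

\begin{proof}
Dilate the chart to unit size and move the zero order terms to the right-hand side. Away from $\sigma=0$, this is the interior Schauder estimate. Near $\sigma=0$, let $\tau$ be the dilated coordinate vanishing there. Since $F$ is vertical, the operator has the form
$$g^{il}\partial_{il}-ng^{\tau\tau}\tau^{-1}\partial_\tau+b^i\partial_i,$$
with smooth bounded coefficients. Since $2-2n<0$, it maps $\tau^2+c|y-y_0|^2$ to a function less than a negative constant in a small fixed box at any boundary point $y_0$, if $c$ is small. The maximum principle gives $|u|\lesssim\tau^2$. The Schauder estimates in balls of radius $\tau/2$ finish the proof.
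\end{proof}

\begin{lemma}\label{lemma-Model}
For $0<\delta<1$, the operator $\cP^\sharp:X_\delta\to Y_\delta$ is an isomorphism.
\end{lemma}

\begin{proof}
The projection $U\mapsto\psi\Pi U$ commutes with $\cP$. On its range, $\cP^\sharp(h\psi)=\psi(\cD-1)h$. The functions $1$ and $\sigma^2$ are strict supersolutions of $\cD-1$, since $\cD\sigma^2=2-2n$. So, for $f\in B^0$, exhaustion gives a solution of $(\cD-1)h=f$ with $|h|\lesssim\min\{1,\sigma^2\}$. It lies in $B^2$, and comparison with $1+\sigma^2$ shows that it is unique. It remains to solve $\cP U=f$ with $\Pi U=\Pi f=0$.

Set $IU=\int_r^\infty U\psi J\,dr$. An integration by parts gives
$$IL_\cC=\widetilde LI,\qquad\widetilde L=\partial_r^2-\partial_r\log(J\psi^2)\,\partial_r+\mu^2.$$
The coefficients of $\widetilde L$ are bounded, with their derivatives. We claim that $\widetilde L$ has positive strict supersolutions.

Let $e=\partial_r\vv$ be the Jacobi field generated by translation along the axis of $\cC$. It is odd, is positive for $r>0$, has a simple zero, and tends to $1$. Set $f_\delta=e\vv^{-2-\delta}$ and
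$$U_\delta=e\int_{|r|}^\infty\frac1{Je^2}\Big(\int_0^{r'}ef_\delta J\,dr\Big)dr'.$$
Then $U_\delta$ is smooth and odd, and $L_\cC U_\delta=-f_\delta$. Since $\delta<k-2$, we have $U_\delta/e\approx\vv^{-\delta}$. Therefore $w_\delta=IU_\delta$ is even, and
$$w_\delta\approx\vv^{-\delta}J\psi,\qquad-\widetilde Lw_\delta=If_\delta\approx\vv^{-2-\delta}J\psi.$$

Let $\|f\|_{Y_\delta}\le1$ and $\Pi f=0$. Then $|If|\lesssim\vv^{-2-\delta}J\psi$ at both ends. Multiples of $w_\delta$ and of $\sigma^2w_\delta$ are barriers for the equation $(\cD+\widetilde L)w=If$. Exhaustion gives a solution with $|w|\lesssim\min\{1,\sigma^2\}w_\delta$. Set $U=-\partial_rw/(J\psi)$. By differentiating the equation, we get $\cP U=f$, and $\Pi U=0$ because $w$ decays at both ends. The interior gradient estimate in balls of radius $\frac12\min\{1,\sigma\}$ gives $|U|\lesssim\min\{1,\sigma\}\vv^{-\delta}$. By Lemma \ref{lemma-Local}, $\|U\|_{X_\delta}\le C$.

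Finally, let $U\in X_\delta$ satisfy $\cP U=0$ and $\Pi U=0$. The quotient of $IU$ by the supersolution $(1+\sigma^2)w_{\delta/2}$ tends to zero at $\sigma=0$ and at infinity. So $IU=0$, and $U=0$.
\end{proof}

For $u$ defined on $(0,\ell)\times N$, we define $\Pi u$ by the same integral over $|v|\le1/b$. This is an integral over the fixed interval $|\eta|\le1$. The decay of $\psi$ absorbs any power of $\vv$, and $a\lesssim\lambda\lesssim a\vv$. Hence the maps
\begin{equation}\label{eq-Maps}
\begin{gathered}
u\mapsto a^{-1}\Pi u:\ X\to B^0,\\
h\mapsto a^{-1}h\psi:\ B^0\to Y,\qquad h\mapsto ah\psi:\ B^2\to\cX_W
\end{gathered}
\end{equation}
are uniformly bounded, and the region $|v|\ge\Lambda$ contributes $O(e^{-c\Lambda})$ to their norms. For a constant $K_0$, set
$$\Xi=\frac{\eta^4}{m^4},\qquad\Omega=\frac{K_0m^2}{s^2(m^2+s^2)},\qquad L^\sharp u=Lu-\Xi\Omega u-\kappa a^{-2}\psi\,\Pi u.$$

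\begin{theorem}\label{thrm-Modified}
There exists $K_0$ such that, for all small $\eps$, the operator $L^\sharp:X\to Y$ is an isomorphism and $\|(L^\sharp)^{-1}\|\le C$.
\end{theorem}

\begin{proof}
{\it Step 1. We construct barriers away from the neck.} Let $W'$ be either $W_0=a|v|^{-3/4}$ or $W_0/\phi$. Then $W'=\gamma(s)|\eta|^{-3/4}$, with $|\gamma'|\lesssim\gamma(\ell-s)/s$ and $|\gamma''|\lesssim\gamma/s^2$. On $\mathbb S^{n-1}$,
$$\Delta|\eta|^{-3/4}=\tfrac34\big(\tfrac{11}4-k\big)|\eta|^{-11/4}+O(|\eta|^{-3/4}).$$
Since $k\ge3$, \eqref{eq-LM} gives $L_MW'\le(-cm^{-2}+Cs^{-2})W'$ for $|v|\ge1$. The first term dominates if $m/s$ is small. Otherwise $\Xi\Omega\gtrsim K_0s^{-2}$. We fix $K_0$ large. By Lemma \ref{lemma-Estimates}(2), we can then fix $\Lambda_0\ge\Lambda_1$ such that, for small $\eps$,
\begin{equation}\label{eq-Barrier}
(L-\Xi\Omega)W'\le-c\lambda^{-2}W'\quad\text{for }|v|\ge\Lambda_0.
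\end{equation}
For $u\in X$, the quotient of $u$ by $W_0/\phi$ tends to zero as $s\to0$. So the maximum principle applies in $\{|v|>\Lambda_0\}$. With Lemma \ref{lemma-Local} and \eqref{eq-Maps}, we get
\begin{equation}\label{eq-Outer}
\|u\|_X\lesssim\|L^\sharp u\|_Y+\|a^{-1}\Pi u\|_{B^0}+\sup_{|v|\le\Lambda_0}|u|/a.
\end{equation}

{\it Step 2. We prove the a priori estimate.} Let $\chi_\Lambda=\chi(v/\Lambda)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We take $\Lambda$ large, and then $\eps$ small depending on $\Lambda$.

In $\{|v|\le4\Lambda\}$, we have $\lambda\approx a\vv$ and $d\approx a\sigma$. So $u\mapsto u/a$ and $f\mapsto af$ identify the norms of $X$ and $Y$ there with those of $X_{3/4}$ and $Y_{3/4}$, with constants independent of $\Lambda$. Also, $a^2\Omega=O(\eps^2)$.

Let $u\in X$, $f=L^\sharp u$ and $U=\chi_\Lambda u/a$. By Lemma \ref{lemma-Neck},
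$$\cP^\sharp U=\chi_\Lambda af+[\cP,\chi_\Lambda]\frac ua+\kappa\psi\Big(\chi_\Lambda\Pi\frac ua-\Pi U\Big)+O_\Lambda(\eps)\|u\|_X.$$
The commutator is supported in $\Lambda\le|v|\le2\Lambda$, so its norm in $Y_{1/2}$ is at most $C\Lambda^{-1/4}\|u\|_X$. The next term is $O(e^{-c\Lambda})\|u\|_X$. Lemma \ref{lemma-Model} gives
$$\|U\|_{X_{1/2}}\lesssim\|f\|_Y+\big(\Lambda^{-1/4}+O_\Lambda(\eps)\big)\|u\|_X.$$
The last two terms in \eqref{eq-Outer} are at most $C\|U\|_{X_{1/2}}+Ce^{-c\Lambda}\|u\|_X$. Hence $\|u\|_X\lesssim\|f\|_Y$.

{\it Step 3. We prove the surjectivity.} Let $\|f\|_Y\le1$. We solve $(L-\Xi\Omega)u'=f$ with zero boundary values in the sets $\{|v|>\Lambda_0,\ i^{-1}<s<\ell-i^{-1}\}$, and let $i\to\infty$. By \eqref{eq-Barrier}, we obtain a solution in $\{|v|>\Lambda_0\}$ with $|u'|\lesssim W$. The barrier in Lemma \ref{lemma-Local} applies uniformly in $i$, so $u'$ vanishes at $s=\ell$. Thus $u''=(1-\chi_{2\Lambda_0})u'$ is bounded in $X$.

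The function $\hat f=a(f-L^\sharp u'')$ is the sum of $\kappa a^{-1}\psi\Pi u''$ and a function supported in $|v|\le4\Lambda_0$. It is therefore a bounded element of $Y_{7/8}$. Let $U=(\cP^\sharp)^{-1}\hat f\in X_{7/8}$. As in Step 2,
$$aL^\sharp(a\chi_\Lambda U)-\hat f=(\chi_\Lambda-1)\hat f+[\cP,\chi_\Lambda]U+\kappa\psi\big(\chi_\Lambda\Pi U-\Pi(\chi_\Lambda U)\big)+O_\Lambda(\eps).$$
The first and the third terms are $O(e^{-c\Lambda})$. Hence
$$\|L^\sharp(u''+a\chi_\Lambda U)-f\|_Y\le C\Lambda^{-1/8}+O_\Lambda(\eps)\le\tfrac12.$$
An iteration gives an exact solution.
\end{proof}

\section{The Analyticity along the Neck}\label{sec-Analytic}

In this section, we remove the two terms added to $L$. The term $\Xi\Omega u$ leads to an equation on $M$. By \eqref{eq-LM}, $L_M(ag)=a\cA g$, where
$$\cA=\partial_s^2+\frac{\mathfrak p'}{\mathfrak p}\partial_s+R^{-2}\Delta_{\mathbb S^{n-1}},\qquad\mathfrak p=R^{n-1}T^{-n}\phi^2.$$
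On $[0,\ell)\times\mathbb S^{n-1}$, let $\widehat X=\cX^0_1$ and $\widehat Y=\cY_1$ be defined with the product metric and with $\lambda=1$, $\rho=\ell-s$ and $d=s(\ell-s)$. Thus these are ordinary H\"older norms up to $s=0$.

\begin{lemma}\label{lemma-OnM}
The operator $\cA:\widehat X\to\widehat Y$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-Base}, $\mathfrak p'/\mathfrak p=(n+2)/s+O(s)$. We regard $s$ as the radial variable in $\mathbb R^{n+3}$. Then $\cA$ is elliptic, with locally Lipschitz coefficients, in the product of the open ball of radius $\ell$ with $\mathbb S^{n-1}$. For radial $g$, both $g_{ss}$ and $g_s/s$ are entries of the Hessian along an axis. The function
$$g_0(s)=\int_s^\ell\frac1{\mathfrak p}\Big(\int_0^{s'}\mathfrak p\Big)ds'$$
satisfies $\cA g_0=-1$ and $g_0\approx(\ell-s)^2$. The result follows from the maximum principle, exhaustion, and the interior Schauder estimates.
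\end{proof}

Let $\mathcal E$ be any of the spaces $X$, $Y$, $\cX_a$, $B^0$, $B^2$, $\widehat X$, $\widehat Y$. We denote by $\mathcal E^\theta$ the Banach space of all $u\in\mathcal E$ such that $\zeta\mapsto u_\zeta$ extends from real $\zeta$ to a bounded holomorphic map $Q_\theta\to\mathcal E$. Its norm is $\sup_{Q_\theta}\|u_\zeta\|$.

We call a linear operator $K:\mathcal E\to\mathcal E'$ {\it admissible} if $K_\zeta$ extends holomorphically to $Q_{\theta_0}$, with $\theta_0$ and the bound independent of $\eps$. We will use three simple facts.
\begin{itemize}
\item[(a)] If $K$ is admissible and $\|K^{-1}\|\le C$, then $K^{-1}$ is admissible after decreasing $\theta_0$. This follows from $\|K_\zeta-K\|\lesssim|\zeta|$ and a Neumann series.
\item[(b)] An admissible operator is uniformly bounded from $\mathcal E^\theta$ to $\mathcal E'^{\,\theta}$ for $\theta=\theta_0/2$.
\item[(c)] If, in addition, $\|K\|=o(1)$, then its norm from $\mathcal E^\theta$ to $\mathcal E'^{\,\theta}$ is $o(1)$. Indeed, $\log\|K_\zeta\|$ is subharmonic and bounded above, and tends to $-\infty$ uniformly on the real segment. We apply the two-constants theorem in each half of $Q_{\theta_0}$.
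\end{itemize}

The operator $L$ is admissible by Lemma \ref{lemma-Estimates}. For the maps \eqref{eq-Maps} and for multiplications by $\Xi$ and $\Omega$, the extension is obtained by replacing $s$ by $\Phi_\zeta(s)$ in the coefficients, with $\eta$ fixed. These coefficients satisfy the same bounds for complex $\zeta$. Hence $L^\sharp$ is admissible.

By \eqref{eq-Flow}, $\Phi_\zeta$ is bounded in $C^{2,1}([0,\ell])$. So $\cA_\zeta$ is a combination of $\partial_s^2$, $d^{-1}\partial_s$ and $\Delta_{\mathbb S^{n-1}}$, with Lipschitz coefficients depending holomorphically on $\zeta$. Hence $\cA$ is admissible. By (a), we can fix $\theta_0$ small so that $(L^\sharp)^{-1}$ and $\cA^{-1}$ are admissible. From now on, $\theta=\theta_0/2$.

The next lemma is the reason for introducing these spaces. It is false for the spaces $B^0$ and $B^2$ themselves, as the right-hand side $\cos\mu\sigma$ shows.

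\begin{lemma}\label{lemma-Sector}
The operator $\cD+\mu^2:(B^2)^\theta\to(B^0)^\theta$ has a bounded right inverse which preserves real functions.
\end{lemma}

\begin{proof}
Since $h_\zeta(\sigma)=h(e^\zeta\sigma)$, these spaces consist of the holomorphic functions in the sector $\{|\arg\sigma|<\theta\}$ whose $B^2$- or $B^0$-norms along the rays are uniformly bounded. In the part of the sector where $\operatorname{Re}\sigma>\sigma_0$, set
$$h(\sigma)=\frac1{2i\mu}\Big(\int_0^{\infty e^{i\theta/2}}e^{i\mu\tau}f(\sigma+\tau)\,d\tau-\int_0^{\infty e^{-i\theta/2}}e^{-i\mu\tau}f(\sigma+\tau)\,d\tau\Big).$$
Both paths stay in this region, and both exponentials decay. We have $h''+\mu^2h=f$ and $|h|+|h'|\le C_\theta\sup|f|$. Also, $h$ is real on the real axis if $f$ is. For $\sigma_0$ large, a Neumann series absorbs the term $-nh'/\sigma$. This solves $(\cD+\mu^2)h=f$ for $\operatorname{Re}\sigma>\sigma_0$.

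The solution continues holomorphically to the whole sector. We integrate
$$(\sigma^{-n}h')'=\sigma^{-n}(f-\mu^2h)$$
along each ray, from $|\sigma|=2\sigma_0$ toward $0$. Gronwall's inequality bounds $h$ and $h'$. Since $n>1$, the same formula then bounds $h'/\sigma$. The equation gives the bound and the H\"older estimate for $h''$.
\end{proof}

\begin{theorem}\label{thrm-Inverse}
There exists a uniformly bounded linear operator $\cG:Y^\theta\to\cX_a^\theta$, preserving real functions, such that $L\cG-\operatorname{Id}$ maps $Y^\theta$ to itself with the norm $o(1)$. At $s=\ell$, the function $\cG f$ is a constant multiple of $\psi(v)$.
\end{theorem}

\begin{proof}
For $f\in Y^\theta$, let $u_1=(L^\sharp)^{-1}f$. Then
$$Lu_1=f+\kappa a^{-2}\psi\,\Pi u_1+\Xi\Omega u_1.$$

{\it Step 1. We remove the second term.} Let $h$ be the solution of $(\cD+\mu^2)h=-\kappa a^{-1}\Pi u_1$ given by Lemma \ref{lemma-Sector}. The operator
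$$K_1h=L(ah\psi)-a^{-1}\psi(\cD+\mu^2)h$$
is admissible from $B^2$ to $Y$, since $\cD_\zeta=e^{-2\zeta}\cD$. By Lemma \ref{lemma-Neck} and \eqref{eq-Maps}, its norm is at most $O_\Lambda(\eps)+Ce^{-c\Lambda}$ for every $\Lambda$. So $\|K_1\|=o(1)$, and (c) applies.

{\it Step 2. We remove the third term.} Since $n\ge4$, we have $a\lesssim\eps s^5$. By considering $m\le s$ and $m\ge s$ separately, we get
$$\frac{\Omega W}a\lesssim\frac{m^2}{s^2(m^2+s^2)}\Big(\frac{\eps s^5}m\Big)^{3/4}\lesssim\eps^{3/4}\lambda.$$
The restriction of a function in $\cY_\lambda$ to either side $\{\pm\eta>0\}$ lies in $\widehat Y$, with a uniform bound. Indeed, for two points at a distance less than $c\lambda$, we use its H\"older seminorm. For points farther apart, both values are bounded by a multiple of the distance. Hence $u_1\mapsto\Omega u_1/a$ is admissible from $X$ to $\widehat Y$ on each side, with the bound $C\eps^{3/4}$ for all $\zeta$. Let $g=(g_+,g_-)$ solve $\cA g_\pm=-\Omega u_1/a$ on the two sides. Then
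$$\|g_\pm\|_{\widehat X^\theta}\lesssim\eps^{3/4}\|f\|_{Y^\theta}.$$

Since $\Xi=(v/\vv)^4$ vanishes to the fourth order at $v=0$, the map $g\mapsto a\Xi g$ is admissible with values in $\cX_a$. We claim that
$$K_2g=L(a\Xi g)-a\Xi\cA g$$
is admissible with values in $Y$. For $|v|\le\Lambda_1$, both terms are of the size $a/\lambda^2\approx W/\lambda^2$. For $|v|\ge\Lambda_1$,
$$K_2g=(L-L_M)(a\Xi g)+[L_M,\Xi-1](ag).$$
The first term is controlled by Lemma \ref{lemma-Estimates}(2) and \eqref{eq-Weights}. The second is of the size $a\vv^{-2}\lambda^{-2}$, because $\Xi-1=O(\vv^{-2})$ and $\partial_s\Xi=0$ at $s=\ell$. These bounds also hold for complex $\zeta$, which proves the claim.

Now set $\cG f=u_1+ah\psi+a\Xi g$. Then $L\cG f=f+K_1h+K_2g$, and the last two terms are $o(1)\|f\|$ in $Y^\theta$. Finally, $u_1$ and $g$ vanish at $s=\ell$.
\end{proof}

\section{The Singularities at Infinity}\label{sec-Sing}

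\begin{proof}[Proof of Theorem \ref{thrm-Main}]
{\it Step 1. We solve the equation.} For $u=\cG f$, the equation $\cH(F+u\nu)=0$ reads
$$f=-E-(L\cG-\operatorname{Id})f-\mathcal Q_0(\cG f).$$
By \eqref{eq-Error}, Lemma \ref{lemma-Estimates}(3) and the argument for (c), we have $\|E\|_{Y^\theta}=o(1)$. For real $\zeta$, $(\mathcal Q_0(u))_\zeta=\mathcal Q_\zeta(u_\zeta)$. By Lemma \ref{lemma-Estimates}(4) and \eqref{eq-Weights}, $\mathcal Q_0$ maps a fixed ball of $\cX_a^\theta$ to $Y^\theta$, and
$$\|\mathcal Q_0(u)-\mathcal Q_0(u')\|\lesssim(\|u\|+\|u'\|)\|u-u'\|.$$
For small $\eps$, the contraction principle gives a real solution with $\|f\|_{Y^\theta}=o(1)$. Hence
$$\widetilde F=F+u\nu,\qquad\|u\|_{\cX_a}=o(1),$$
is a minimal immersion of $(0,\ell)\times N$. It is smooth by the elliptic regularity. Since $\cJ\widetilde F-\cJ F=o(1)$ in every chart, its height is comparable to $d$. So it is a proper immersion into $\mathbb H^{n+1}$, and hence complete. Let $\Sigma$ be its image.

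{\it Step 2. We prove that $\widetilde F$ is injective on $(0,\ell]\times N$.} Suppose $\widetilde F(P_1)=\widetilde F(P_2)$, with $a:=a_1\ge a_2$. Subscripts denote the values at the two points. Then $|F(P_1)-F(P_2)|=o(a)$, so the Fermi coordinates $s,p,z$ in \eqref{eq-F} differ by $o(a)$. It follows that $a$, $b$, $m$, $m\omega$ and $q$ differ by $o(a)$, and that $Z(v_1)-Z(v_2)=o(1)$.

If $v_1,v_2$ have the same sign and $|v_1|,|v_2|\ge1$, then $|\eta|=\sqrt{m^2-b^2}$ gives $\eta_1-\eta_2=o(a)$. Otherwise the strict monotonicity of $Z$ shows that $v_1,v_2$ are bounded and $v_1-v_2=o(1)$, with the same conclusion. Thus $P_2$ lies in the chart of $P_1$, with $|y|=o(\lambda)$. There $D\widetilde F$ is close to the injective linear map $DF(P_1)$. So $P_1=P_2$.

{\it Step 3. We identify the asymptotic boundary.} At $s=\ell$, the function $u$ is a multiple of $\psi(\eta/b(\ell))$, which is analytic on $N$. So $\Gamma_1=\widetilde F(\{\ell\}\times N)$ is a closed embedded analytic hypersurface in $\{t=0\}$. It lies within $O(\eps)$ of the sphere $|x|=R(\ell)$. Since $u$ is $C^{1,1}$ up to $s=\ell$, $\Sigma$ is regular at each point of $\Gamma_1$.

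As $s\to0$, we have $\widetilde F-F^0=O(s^{n+1})$. So the rest of the asymptotic boundary is the sphere $\Gamma_0=\{|x|=R(0)\}$, which is disjoint from $\Gamma_1$. Let
$$S=\Gamma_0\cap\{x'=0\},$$
a great sphere of dimension $n-k-1=j$. Locally uniformly in $\eta\ne0$, we also have $D(\widetilde F-F^0)=O(s^n)$. Hence, near any point of $\Gamma_0\setminus S$, the hypersurface $\Sigma$ consists of two sheets, $\{\eta>0\}$ and $\{\eta<0\}$, each $C^1$ up to $\Gamma_0$.

{\it Step 4. We prove that $\Sigma$ is not regular at any $P\in S$.} On $F$, we have $|x'|\gtrsim m\gtrsim a$. Since $|u|=o(a)$,
\begin{equation}\label{eq-Hole}
\Sigma\cap\{x'=0\}=\emptyset.
\end{equation}
Let $V_P$ be the vertical hyperplane tangent to $\Gamma_0$ at $P$. Its normal lies in $\{x'=0\}$. Therefore any graph over a half ball in $V_P$ centered at $P$ meets $\{x'=0\}$, and by \eqref{eq-Hole}, $\Sigma$ contains no such graph.

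Suppose $\Sigma$ is regular at $P$. Near $P$, it lies within $Ct^{n+1}$ of $M$. So each of its $C^1$-sheets is tangent to $V_P$ at $P$, and is a graph over a half ball centered at $P$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-Expansion}]
(1) Near points of $\Gamma_0\setminus S$ close to $P$, the two sheets are graphs over $V_P$ solving \eqref{eq-Graph}. By (HJ), their first nonlocal coefficients are analytic there, and the sheets are the sums of their expansions. Suppose one of these coefficients extends analytically across $P$. By (K), there is a minimal graph over a half ball centered at $P$ with this coefficient. It agrees with the corresponding sheet on an open set. The graph is connected and analytic, and $\Sigma$ is a closed analytic hypersurface of $\mathbb H^{n+1}$. So the graph is contained in $\Sigma$, contrary to Step 4 above.

(2) By the proof of Lemma \ref{lemma-Neck} and $\|u\|_{\cX_a}=o(1)$, the dilation of $\Sigma$ by $a^{-1}$ at any point with $\eta=0$ is $o(1)$-close in $C^2$ to $\cC\times\mathbb R^{n-k}$ on balls of a fixed radius. So $|A|\approx a^{-1}$ along $\eta=0$. If $\kappa_i$ are the Euclidean principal curvatures, the hyperbolic ones are $t\kappa_i+\nu_t$. The hyperbolic second fundamental form therefore has length comparable to $t/a\approx\eps^{-1}t^{-n}$ as $s\to0$.

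Since $\mu>0$, we can fix a compactly supported $U(\sigma,v)$ such that
$$\int U(\partial_\sigma^2+L_\cC)U\,J\,dr\,d\sigma>0.$$
The second variation of $\Sigma$ is the quadratic form of the negative of \eqref{eq-Jacobi}, with the weight $t^{-n}$. If $\eps$ is small, it is negative on $U(\sigma-\sigma_1,v)$ for all large $\sigma_1$, since $t$ and $a$ are almost constant on the support. Infinitely many of these functions have disjoint supports. So the index is infinite.
\end{proof}

\section{The Hypersurfaces of Finite Index}\label{sec-Index}

In this section, $n\ge2$, and $B_r$ denotes a hyperbolic ball. Let $V$ be a totally geodesic hyperplane and $p\in V$. We use the following two results.

The first is the volume doubling estimate of Jiang and Xie \cite[Theorem 1.3]{JX2}, which they adapted from a Euclidean estimate of Colding and Minicozzi. There exist $\eps_D(n)$ and $C_D(n)$ such that any stationary integral $n$-varifold in $B_{3/2}(p)$, supported within the distance $\eps_D$ of $V$, has mass in $B_{5/4}(p)$ at most $C_D$ times its mass in $B_{1/4}(p)$.

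The second is the sheeting theorem of Schoen and Simon \cite[Theorem 1]{SS}. Consider a stable, two-sided, properly embedded minimal hypersurface in $B_1(p)$ with area at most $\Lambda$. If it lies sufficiently close to $V$, depending on $n$ and $\Lambda$, then in a fixed smaller ball it is a finite union of graphs over $V$ with small gradients.

\begin{proof}[Proof of Theorem \ref{thrm-Index}]
Since $\Sigma$ is properly embedded, it is two-sided. Comparison with hemispheres gives
\begin{equation}\label{eq-Hull}
\operatorname{dist}(x,\Gamma)\le Ct^2\quad\text{for }(x,t)\in\Sigma.
\end{equation}
For $x_0\in\Gamma$ and small $\tau>0$, set $\Sigma_\tau=\tau^{-1}(\Sigma-(x_0,0))$. Let $z$ be the linear coordinate normal to $T_{x_0}\Gamma$, and let $V=\{z=0\}$. All balls below are centered at $(0,1)$. By \eqref{eq-Hull}, $|z|\le C\tau$ on $\Sigma_\tau\cap B_5$.

Assume $\Sigma$ is regular at infinity. Then the sheets of $\Sigma_\tau$ converge to $V$ in $C^1$, uniformly in $x_0$, and hence smoothly. So the hyperbolic second fundamental form $A$ tends to zero as $t\to0$. The potential $|A|^2-n$ of the hyperbolic Jacobi operator is then less than $-1$ outside a compact set. By Rellich's theorem, the index is finite.

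For the converse, we first bound the area. By applying the doubling estimate along chains of points of $V$, we get
$$|\Sigma_\tau\cap B_3|\le C|\Sigma_\tau\cap B_{1/4}|.$$
Since horizontal translations are isometries, $\operatorname{div}(t^{-n}\nabla z)=0$ on $\Sigma_\tau$. The Caccioppoli inequality gives
$$\int_{\Sigma_\tau\cap B_2}|\nabla z|^2\le C\tau^2|\Sigma_\tau\cap B_3|.$$
Fix a smooth $\chi\ge0$ which equals $1$ on $B_1$ and is supported in $B_2$. Let $\Theta(\tau)$ be the integral of $\chi$ over $\Sigma_\tau$ with respect to the hyperbolic area. With respect to $\log\tau$, the minimal hypersurfaces $\Sigma_\tau$ move with the normal velocity $-(x,t)\cdot\nu$. In $B_2$, this is bounded by $|z|+C|\nabla z|$. Hence
$$|\tau\Theta'(\tau)|\le C\int_{\Sigma_\tau\cap B_2}(|z|+|\nabla z|)\le C\tau\,\Theta(\tau).$$
For a fixed small $\tau$, $\Theta(\tau)$ is bounded uniformly in $x_0$ by the properness. So it stays bounded as $\tau\to0$.

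Now assume the index is finite. Then $\Sigma$ is stable outside a compact set, since otherwise there would be infinitely many disjoint unstable domains. By the sheeting theorem, $\Sigma_\tau$ is near $(0,1)$ a finite union of graphs over $V$, for all small $\tau$. Their gradients are $O(\tau)$ by the elliptic estimates.

Let $\pi$ be the nearest point projection to $\Gamma$. For small $\tau_0$, the map $(x,t)\mapsto(\pi(x),t)$ is therefore a proper local diffeomorphism from $\Sigma\cap\{t<\tau_0\}$ to $\Gamma\times(0,\tau_0)$, and hence a finite covering. Over a small disc in $\Gamma$, each sheet satisfies \eqref{eq-Hull}, and its normal differs from that of $\Gamma$ by $O(t)$. So each sheet is a graph which is $C^1$ up to $\Gamma$. The last assertion follows from (HJ).
\end{proof}

\end{document}
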